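\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
\Large {\bf A Seesaw induced Higgs Mechanism\\ that survives a Superheavy Doublet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\fill}
\begin{abstract}
\noindent
We construct a renormalizable model without supersymmetry in which a seesaw gives a negative squared mass to an elementary Higgs doublet. This mass is stable against a second elementary doublet at $10^{16}$ GeV with the same standard model quantum numbers. Two-loop gauge corrections normally confine such a doublet to the TeV range. Here the two doublets sit at opposite ends of two chains of gauge groups, each locked by $K$ fermion condensates. We show that the heavy mass cannot reach the Higgs mass below $4K+1$ loops, and we compute the leading terms in closed form for every $K$. For $K=3$ they amount to at most one percent of the observed value. The seesaw partner of the Higgs boson is a composite doublet formed at the end of one chain, and it comes with a vector triplet at a few TeV. Power divergences and gravity are not included.
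\end{abstract}
\end{titlepage}

The standard model breaks the electroweak symmetry through a term $m_h^2\,h^\dagger h$ in the scalar potential, with $m_h^2\approx-(88\ {\rm GeV})^2$. It explains neither the sign of this parameter nor its size. The size becomes a definite problem once the theory contains much heavier particles, because their masses feed into $m_h^2$ with calculable coefficients. We use the word natural in this sense \cite{Bardeen,Farina,deGouvea}: powers of the regulator are discarded, and the contribution of each physical threshold must not exceed the observed value.

Calmet proposed to obtain both the sign and the size from a seesaw \cite{Calmet}. A massless doublet $h$ that mixes through $m^2h^\dagger H$ with a doublet $H$ of mass $M$ acquires the squared mass $-m^4/M^2$. This has the right size for $M\sim10^{16}$ GeV and $m\sim10^9$ GeV. The hierarchy is, however, not stable. Even if the quartic couplings between the doublets vanish at an input scale $\Lambda$, the gauge interactions give \cite{Farina}
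\begin{equation}\label{twoloop}
\delta m_h^2=\frac{9g^4+3g'^4}{8\,(16\pi^2)^2}\,M^2\left[L^2+{\cal O}(L)\right],
\qquad L=\ln\frac{\Lambda^2}{M^2}.
\end{equation}
With $\Lambda$ at the Planck scale this is some $10^{25}$ times too large. The resulting bound on any such doublet is $M\lesssim0.4$ TeV \cite{Farina}. Allowing ten percent tuning relaxes the bounds on gauge multiplets to $1$--$10$ TeV, or to $10$--$100$ TeV if $\Lambda$ is also lowered to $M$ \cite{Clarke}.

Later versions of the seesaw accordingly use supersymmetry \cite{Kim}, or a light partner doublet, which may be elementary \cite{Haba} or composite \cite{Antipin,Haba2}. The work closest to ours is that of Allwicher, Isidori and Thomsen \cite{Allwicher}. They place three doublets on three $SU(2)$ sites joined by elementary scalar links, and find that the heaviest can lie a factor of up to $(4\pi)^4$ above the weak scale, at a few times $10^6$ GeV. An elementary link next to a heavy doublet itself receives the correction (\ref{twoloop}), so the scales in such a model must rise in small steps.

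In this Letter we present a model in which the seesaw operates and $M=10^{16}$ GeV is natural. A doublet for which $h^\dagger H$ is gauge invariant shares the gauge bosons of $h$, and is therefore subject to (\ref{twoloop}). We thus separate the two roles that $H$ plays in ref.~\cite{Calmet}. The superheavy doublet is charged under gauge groups that become identified with the electroweak group only at low energy. The strong dynamics responsible for this also supplies the seesaw partner. Chains of gauge groups locked by condensates, and the idea that distance along a chain costs loops, come from refs.~\cite{Georgi,ACG}. The seesaw with a composite doublet is that of ref.~\cite{Antipin}. What is new is the use of such chains to shield an elementary Higgs boson from superheavy charged particles, and the evaluation of the remaining threshold for chains of any length, eq.~(\ref{main}).

Fix an integer $K\ge1$ and put $n=2K$. The first chain consists of groups $G_0,\dots,G_n$ with couplings $g_j$, where $G_j=SU(2)$ for even $j$ and $G_j=SU(4)$ for odd $j$:
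\begin{equation}
SU(2)_0\ \overset{\psi_1}{\longleftrightarrow}\ SU(4)_1\ \overset{\psi_2}{\longleftrightarrow}\ SU(2)_2\ \cdots\ SU(4)_{n-1}\ \overset{\psi_n}{\longleftrightarrow}\ SU(2)_n .
\end{equation}
Each $\psi_j$ is a left-handed Weyl fermion. It transforms under $G_{j-1}\times G_j$ as $(2,4)$ for odd $j$ and as $(\bar4,2)$ for even $j$. The second chain, denoted by primes, is a copy of the first, except that only the generator $T^3$ of its last $SU(2)$ is gauged. We call this factor $U(1)_n$ and its coupling $g_Y$.

The quarks, the leptons and $h$ carry their usual charges under $SU(3)_c\times SU(2)_n\times U(1)_n$. The heavy scalar $H$ is a real $(2,2)$ of $SU(2)_0\times SU(2)'_0$, which we write as a complex $SU(2)_0$ doublet with $T'^3_0=1/2$. Finally there are two Weyl fermions $S$ and $S^c$ in the $4$ and $\bar4$ of $SU(4)_{n-1}$, with $U(1)_n$ charges $+1/2$ and $-1/2$. The model is free of anomalies: every $SU(4)$ has as many $4$'s as $\bar4$'s, every $SU(2)$ has an even number of doublets, and the new $U(1)_n$ charges come in opposite pairs.

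Apart from the gauge and kinetic terms and the standard Yukawa couplings, the most general renormalizable Lagrangian is
\begin{align}\label{lag}
-{\cal L}={}&m_0^2\,h^\dagger h+M^2H^\dagger H+\lambda_h(h^\dagger h)^2+\lambda_H(H^\dagger H)^2+\lambda\,(h^\dagger h)(H^\dagger H)\nonumber\\
&+\left[S\,(y\,h^\dagger\psi_n+m_SS^c)+{\rm h.c.}\right].
\end{align}
As in ref.~\cite{Calmet}, we start without a mass for $h$ and without a mixed quartic coupling: $m_0^2=\lambda=0$ at a scale $\Lambda\gg M$. The question is whether radiative corrections respect this choice. The parameters $y$ and $m_S$ can be taken positive, and chiral symmetries protect them.

Each $SU(4)$ has two Dirac flavors, or three in the case of $SU(4)_{n-1}$. Our dynamical assumption is the usual one \cite{Georgi,ACG}: these groups confine and break chiral symmetry as QCD does, at scales where the $SU(2)$ couplings are still perturbative. For odd $j$ the condensate $\langle\psi_j\psi_{j+1}\rangle$ then breaks $G_{j-1}\times G_{j+1}$ to the diagonal subgroup, and three Goldstone bosons are eaten. What remains is $SU(2)_L\times U(1)_Y$, with
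\begin{equation}
\frac1{g^2}=\frac1{g_n^2}+\frac1{g_r^2},\qquad
\frac1{g'^2}=\frac1{g_Y^2}+\frac1{g_r'^2},\qquad
\frac1{g_r^2}=\sum_{i=0}^{K-1}\frac1{g_{2i}^2},
\end{equation}
and likewise for $g_r'$. Weak isospin is the sum of the $SU(2)$ generators of the first chain. Hypercharge is the $U(1)_n$ charge plus the $T'^3$ of all the gauged $SU(2)$ groups of the second. Hence $H$ is a weak doublet of hypercharge $1/2$, and couples to the unbroken gauge fields exactly as $h$ does.

The seesaw arises from $SU(4)_{n-1}$. Neglect $g_n$ and $g_Y$ for the moment, so that $(\psi_n,S^c)$ is a triplet of a global $SU(3)$. For constant $h$, an $SU(3)$ rotation turns the second line of (\ref{lag}) into a single Dirac mass
\begin{equation}\label{dirac}
\hat m=\sqrt{m_S^2+y^2h^\dagger h}.
\end{equation}
The other two flavors remain massless, so there is no dependence on a vacuum angle. Let $U\in SU(3)$ be the Goldstone matrix, $f$ its decay constant ($92$ MeV in QCD) and $f^2B>0$ the magnitude of the condensate. The leading chiral potential \cite{Gasser} is
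\begin{equation}\label{chiral}
V_U=-f^2B\,{\rm Re}\left(y\,h_i^*U_{i3}+m_SU_{33}\right),\qquad i=1,2 .
\end{equation}
The uneaten Goldstone bosons are a singlet and a doublet $\Phi$ with the quantum numbers of $h$. With a choice of phase, $U_{i3}=-\sqrt2\,\Phi_i/f+\dots$ and $U_{33}=1-\Phi^\dagger\Phi/f^2+\dots$. The squared mass matrix of $(h,\Phi)$ is then
\begin{equation}\label{seesaw}
{\cal M}^2=\begin{pmatrix}0&m^2\\ m^2&M_\Phi^2\end{pmatrix},\qquad
m^2=\frac{yfB}{\sqrt2},\qquad M_\Phi^2=Bm_S .
\end{equation}

Since the third column of $U$ is a unit vector, the minimum of (\ref{chiral}) over $U$ is $-f^2B\hat m$. The potential $\lambda_h(h^\dagger h)^2-f^2B\hat m$ is strictly convex in $h^\dagger h$, and its slope at the origin is $-m^4/M_\Phi^2<0$. It therefore has a unique minimum in $h^\dagger h$, which breaks the electroweak symmetry. For $yv\ll m_S$,
\begin{equation}\label{higgs}
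m_h^2=-\frac{m^4}{M_\Phi^2},\qquad v=\frac{m^2}{M_\Phi\sqrt{\lambda_h}} .
\end{equation}
Chiral corrections have relative order $M_\Phi^2/(4\pi f)^2$. Gauge loops shift $M_\Phi^2$ by terms of order $g_Y^2f^2$ and $g_n^2g_r^2f^2/16\pi^2$, and we take $Bm_S$ to be larger than these.

We now turn to the stability of (\ref{higgs}) against $M$. By the decoupling theorem \cite{AC}, at fixed low energy couplings the only effect of $H$ on the light particles that grows with $M$ is a shift $\delta m_h^2$. This is a short distance quantity. It can be computed in the unbroken theory with $m_S=0$, using the couplings at the scale $M$. We define it as the self-energy of $h$ at zero momentum minus its value for $M=0$. Write
\begin{equation}
a_j=\frac{g_j^2}{16\pi^2},\qquad a_Y=\frac{g_Y^2}{16\pi^2},\qquad a_y=\frac{y^2}{16\pi^2}.
\end{equation}
The following selection rule holds to all orders.

{\it Every nonvanishing diagram for $\delta m_h^2$ without a $\lambda$ vertex contains the factor $\prod_{j=0}^{n-1}a_j^2$, or the corresponding factor of the primed chain. The same is true of the part of the beta function of $\lambda$ that survives at $\lambda=0$.}

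To prove this, fix $j\le n-1$. The matter lines charged under $G_j$ form closed fermion loops and, for $j=0$, connected clusters of $H$ lines. Each such object is a $G_j$ invariant tensor in the adjoint indices of the $G_j$ bosons attached to it. A simple group has no invariant with one adjoint index. An object that touches the $G_j$ field at all therefore carries at least two powers of $g_j$.

A diagram that depends on $M$ contains a path from an $H$ line to an external $h$. Without $\lambda$, every vertex joins only fields that are neighbors on a chain. The path must then traverse one of the chains completely, say the first. For each $j\le n-1$ it passes, through $G_j$ gauge or ghost lines, from an object on the $H$ side of $G_j$ to a different object on the $h$ side. These two objects supply at least $g_j^4$. The argument is unchanged if the diagram has two external $H$ lines contracted to $H^\dagger H$, which gives the statement about $\lambda$.

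The same argument identifies the leading diagrams. If each $g_j$ occurs exactly four times, only two objects touch each $G_j$, and exactly two propagators join them. Since the diagram is connected, it is a ladder: an $H$ loop followed by one fermion box for each $\psi_j$. The last loop cannot be tied to the $h$ line by a single gauge boson, because a vector tadpole vanishes. It is attached by two Yukawa vertices, at $4K+1$ loops, or by two bosons of $SU(2)_n$ or $U(1)_n$, at $4K+2$ loops. The $U(1)_n$ bosons reach the primed chain through $\psi'_n$ and the first chain through $S$ and $S^c$.

The ladders can be evaluated one rung at a time. Everything on the $H$ side of a pair of $G_j$ propagators is a self-energy insertion. Write the transverse Euclidean propagator as $1/[k^2(1+\Pi_j)]$, and let $\delta\Pi_j$ be $\Pi_j$ minus its value for $M=0$. The counterterms of the gauge couplings cancel in this difference. The $H$ loop gives
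\begin{equation}\label{pi0}
\delta\Pi_0(k^2)=-\frac{a_0}2\int_0^1dx\,(1-2x)^2\ln\left(1+\frac{M^2}{x(1-x)k^2}\right).
\end{equation}
We insert $\ln(1+z)=\int\frac{du}{2\pi i}\frac{\pi z^u}{u\sin\pi u}$, with a vertical contour in $0<{\rm Re}\,u<1$, and integrate over $x$:
\begin{equation}\label{mellin}
\delta\Pi_0=-\frac{a_0}2\int\frac{du}{2\pi i}\,I(u)\left(\frac{M^2}{k^2}\right)^u,\qquad
I(u)=\frac{\pi}{u\sin\pi u}\,\frac{\Gamma(1-u)^2}{(3-2u)\,\Gamma(2-2u)} .
\end{equation}

For the next rung we use a result of Broadhurst and Beneke \cite{Broadhurst}, obtained in the study of renormalons. Consider the vacuum polarization $\Pi(Q^2)$ of a massless Dirac fermion. Let the fermion exchange one gauge boson, with coupling $a$ and Casimir $C$, whose propagator is multiplied by $(M^2/k^2)^u$. For $-1<{\rm Re}\,u<2$, the two-loop contribution to $-d\Pi/d\ln Q^2$ equals the one-loop value times $aC\,F(u)\,(M^2/Q^2)^u$, where
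\begin{equation}\label{F}
F(u)=\frac{32}{2-u}\sum_{p=2}^\infty\frac{(-1)^p\,p}{\left[p^2-(1-u)^2\right]^2}.
\end{equation}
The value $F(0)=3$ gives the familiar factor $1+\alpha_s/\pi$ of QCD.

This result applies to our boxes. The generators of $G_{j-1}$ and $G_j$ commute, so all orderings of the four vertices have the same group factor. The part with $\gamma_5$ then cancels by Furry's theorem, and a Weyl box is half a Dirac box. Let $d$ and $C$ be the dimension and Casimir of the fundamental representation of $G_{j-1}$, so that $dC=\frac12\dim G_{j-1}$. The one-loop value of $-d\Pi_j/d\ln Q^2$ due to $\psi_j$ is $a_jd/3$. The insertion multiplies the $G_{j-1}$ propagator by $-\delta\Pi_{j-1}$. For $0<{\rm Re}\,u<1$ the resulting $\delta\Pi_j$ is finite and homogeneous in $Q^2$, so undoing the derivative gives a factor $1/u$. Each rung thus multiplies the integrand of (\ref{mellin}) by
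\begin{equation}\label{rung}
-c_j\,\frac{F(u)}u,\qquad c_j=\frac{\dim G_{j-1}}6\,a_{j-1}a_j .
\end{equation}
For $\psi'_n$, and for the pair $S$, $S^c$, the squared $U(1)_n$ charges add up to $1/2$ per color. This equals the index of a doublet, so (\ref{rung}) holds for them with $a_n$ replaced by $a_Y$.

Only the last momentum integral diverges. Its divergence renormalizes $\lambda$ and $m_0^2$, and we implement $\lambda=m_0^2=0$ at the scale $\Lambda$ by cutting it off there. The integrals that we need are
\begin{align}\label{X}
X_j&=-\int_0^{\Lambda^2}dk^2\,\delta\Pi_j(k^2)\nonumber\\
&=\frac{a_0M^2}2\prod_{i=1}^j(-c_i)\int\frac{du}{2\pi i}\,I(u)\left(\frac{F(u)}u\right)^j\frac{e^{(1-u)L}}{1-u}.
\end{align}
The function $I$ falls exponentially along the contour and $F(u)/u$ is bounded on it, which justifies the exchange of integrations. We move the contour to the right. The pole at $u=1$ gives the term proportional to $M^2$, and the later poles are suppressed by powers of $M^2/\Lambda^2$. With $\epsilon=1-u$,
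\begin{equation}
I=\frac2{\epsilon^2}\left(1-\epsilon+3\epsilon^2+\dots\right),\qquad
\frac Fu=F_1\left(1+\rho\,\epsilon^2+\dots\right),
\end{equation}
where
\begin{equation}
F_1=32-24\zeta(3)\approx3.151,\qquad
\rho=1+2\,\frac{1-\frac{15}{16}\zeta(5)}{1-\frac34\zeta(3)}\approx1.566 .
\end{equation}
The number $F_1/3\approx1.05$ agrees with the direct calculation of the gluon mass term in the vector correlator \cite{CNZ}. Taking the residue, we find
\begin{equation}\label{Xres}
X_j=\frac{a_0M^2}2\,P_j\prod_{i=1}^j(-c_iF_1),\qquad P_j=(L-1)^2+5+2j\rho .
\end{equation}

It remains to attach the $h$ line. In Landau gauge and at zero external momentum only the seagull vertex contributes. The $SU(2)_n$ bosons therefore give $3\cdot\frac34\,a_nX_n$. The $U(1)_n$ bosons give the same expression for each chain, with $\frac34$ replaced by $\frac14$ and $a_n$ by $a_Y$.

For the Yukawa ending we use (\ref{dirac}). To first order in $\hat m^2$, the massive flavor adds $-4a_{n-1}\hat m^2/k^2$ to $\Pi_{n-1}$. The fifteen gauge bosons contribute $\frac{45}2\int\frac{d^4k}{(2\pi)^4}\ln(1+\Pi_{n-1})$ to the potential of $h$. The cross term between $\hat m^2$ and $\delta\Pi_{n-1}$ then adds $-90\,a_{n-1}a_yX_{n-1}$ to $m_h^2$.

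Collecting the three endings, we obtain our main result:
\begin{equation}\label{main}
\delta m_h^2=M^2\left\{\left[\frac98\,a_n^2\,\eta+\frac38\,a_Y^2\,(\eta+\eta')\right]P_{2K}+\frac{18}{F_1}\,a_y\,\eta\,P_{2K-1}\right\},
\end{equation}
\begin{equation}\label{eta}
\eta=\left(\frac{5F_1^2}4\right)^K\prod_{j=0}^{2K-1}a_j^2\approx12.41^K\prod_{j=0}^{2K-1}a_j^2 ,
\end{equation}
with $\eta'$ the same product for the primed chain. All terms are positive, so their smallness involves no cancellation. By the selection rule, higher orders contain the same products times further powers of the couplings. A different subtraction scheme changes the single logarithm and the constant in $P_j$, but not the $L^2$ term.

There are three independent checks. First, with no rungs $\frac94a_0X_0$ reproduces the $g^4L^2$ term of (\ref{twoloop}). Second, one may replace $H$ by a Dirac fermion of index $T$. This replaces $\frac12(1-2x)^2$ in (\ref{pi0}) by $8Tx(1-x)$, and $P_j$ in (\ref{Xres}) by $16T(L-1)$. With no rungs we recover the logarithm in eq.~(21) of ref.~\cite{Farina}. Third, the Yukawa ending applied to the top quark, eight gluons and a heavy color triplet reproduces the three-loop coefficient $384\,g_3^4y_t^2/(4\pi)^6$ of ref.~\cite{Clarke}. The substitution in the second check also shows that the chains shield $h$ from heavy electroweak fermions.

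Asymptotic freedom alone makes $\eta$ small. Suppose that all the $SU(4)$ groups confine below $\mu_0=10^6$ GeV and that all couplings are perturbative above $\mu_0$. One-loop running gives
\begin{equation}
a_j(M)<\frac1{b_j\ell},\qquad \ell=\ln\frac{M^2}{\mu_0^2}.
\end{equation}
Here $b_j=6$ for $SU(2)_0$, $14/3$ for the inner $SU(2)$ groups, $38/3$ for $SU(4)_{n-1}$ and $40/3$ for the other $SU(4)$ groups. For $M=10^{16}$ GeV we have $\ell=46.05$, and
\begin{equation}\label{etabound}
\eta,\ \eta'<4.8\times10^{-10}\left(7.2\times10^{-10}\right)^{K-1}.
\end{equation}

The couplings at the $h$ end follow from the measured ones. At $10$ TeV, $16\pi^2/g^2\approx400$ and $16\pi^2/g'^2\approx1170$. Above this scale $1/a_n$ and $1/a_Y$ run in $\ln\mu^2$ with coefficients $11/6$ and $-19/2$. If $g_r$ and $g_r'$ exceed $1.5$ at $10$ TeV, both $a_n(M)$ and $a_Y(M)$ are below $1/400$. We also take $y<10^{-2}$ and $\Lambda=1.2\times10^{19}$ GeV, so that $P_5<P_6<200$. For $K=3$, eq.~(\ref{main}) then gives
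\begin{equation}\label{number}
\delta m_h^2<80\ {\rm GeV}^2\approx10^{-2}\,|m_h^2|\qquad{\rm for}\quad M=10^{16}\ {\rm GeV}.
\end{equation}
This is a leading order bound, with a margin of a factor one hundred for higher orders. Each further unit of $K$ lowers it by nine orders of magnitude. The mass of the doublet is eleven orders of magnitude above the weakest bound of ref.~\cite{Clarke}, and nine above the reach of the model of ref.~\cite{Allwicher}.

The condition $\lambda=0$ need not be exact. At one loop $16\pi^2\,dm_0^2/d\ln\mu^2$ contains the term $2\lambda M^2$, so naturalness requires $|\lambda|\lesssim4\times10^{-28}$. The same equation shows that the additive running of $\lambda$ is $16\pi^2$ times the coefficient of $M^2L^2$ in (\ref{main}). For $K=3$ this gives $d\lambda/d\ln\mu^2<10^{-30}$, so the small value is stable. It is also natural in the sense of 't~Hooft. If $\lambda$ and one coupling in each chain vanish, $h$ and $H$ belong to independent theories with separate Poincar\'e symmetries. This kind of protection is known for hidden sectors \cite{Foot}. Here it extends to a charged field, although no gauge coupling is unusually small.

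The thresholds of the chains themselves must also be examined. We take the last link of each chain to be the lightest. In the first chain it gives a vector triplet with $M_V^2=(g_n^2+g_r^2)f^2/4$. The $SU(2)_n$ propagator is then changed by $-g_n^2f^2/[4k^2(k^2+M_V^2)]$ for momenta below the mass $m_\rho$ of the $SU(4)$ resonances. To leading logarithmic accuracy the seagull diagram gives
\begin{equation}\label{link}
\delta_Vm_h^2=-\frac9{16}\,\frac{g_n^4f^2}{16\pi^2}\ln\frac{m_\rho^2}{M_V^2}\approx-(0.042\,f)^2 ,
\end{equation}
where we have used $g_n^2\approx0.41$ and set the logarithm to $3$. A term of this kind was found in ref.~\cite{Antipin}. The primed chain gives the same expression with $9g_n^4f^2$ replaced by $3g_Y^4f'^2$, which is much smaller for $f'\approx f$. The other links reach $h$ through at least two more rungs. Using (\ref{rung}) as a dimensional estimate, they contribute at most about $10^{-11}\mu_0^2\sim10\ {\rm GeV}^2$.

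The contribution (\ref{link}) has the same sign as the seesaw, so the observed Higgs mass requires no cancellation if $f\lesssim2$ TeV. As an illustration, take $f=M_\Phi=1.5$ TeV, a QCD-like value $B=25f$, and $y=2.3\times10^{-3}$. The seesaw then gives $-(61\ {\rm GeV})^2$ and eq.~(\ref{link}) gives roughly $-(64\ {\rm GeV})^2$, which together account for $m_h^2$. For smaller $f$ the seesaw dominates.

In place of an intermediate scale at $10^9$ GeV, the model thus predicts new particles at a few TeV. Besides $\Phi$ and the singlet Goldstone boson there is the vector triplet, which couples to quarks and leptons with strength about $g^2/g_r$. For $f\lesssim2$ TeV and $g_r\lesssim4$ it is lighter than about $4$ TeV, in the range of LHC resonance searches. We have not confronted the model with those data. They may well require a larger $f$, and $m_0^2$ would then have to cancel (\ref{link}) to a precision of about $(2\ {\rm TeV}/f)^2$. This adjustment would be independent of $M$.

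We close with the scope of the result. It assumes QCD-like dynamics for the $SU(4)$ groups, and it concerns physical thresholds: the conditions $m_0^2=\lambda=0$ are shown to be stable, but are not derived. The model is not a grand unified theory, since the quarks and leptons live at the light end of the chains. Gravity has been neglected. Graviton loops are estimated to limit even a completely neutral particle to about $10^{14}$ GeV \cite{deGouvea}, and that estimate would apply to $H$ as well. Within these limits, electroweak charge no longer forces a heavy doublet to lie near the weak scale. A seesaw can induce the Higgs mechanism in the presence of a doublet at the grand unification scale, whose leading effect on the Higgs mass is given by (\ref{main}).

\end{document}
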